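\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Van}{\mathrm{Van}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\title{Effective Nori motives and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

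\begin{document}

\maketitle

\begin{abstract}
We study the open question of whether effective Nori motives form a full subcategory of Nori motives. We prove that, over $\C$, Grothendieck's standard conjectures are equivalent to the conjunction of two statements: this fullness property for the cohomology of smooth projective varieties, and the variational Hodge conjecture. We do not decide either statement by itself. It follows that the variational Hodge conjecture implies the standard conjectures if $2\pi i$ is not a zero divisor among effective formal periods over $\C$, or if the Kontsevich--Zagier conjecture holds for periods with parameters.
\end{abstract}

\tableofcontents

\section*{Introduction}

Nori's category of motives (\cite{HMS}) is built in two stages. The relative cohomology groups of pairs of varieties, with their pullback and boundary maps, generate an abelian category $\cM^{\eff}$ of effective motives. Inverting the Lefschetz object then gives a Tannakian category $\cM$. The functor $\cM^{\eff}\to\cM$ is exact and faithful. Whether it is full is an open question, recorded by A.~Huber and S.~M\"uller-Stach in \cite[\S 9.3]{HMS}.

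This question belongs to the theory of periods as well. The conjecture of M.~Kontsevich and D.~Zagier (\cite{KZ}) concerns effective formal periods, whereas motivic Galois theory applies only after inverting $2\pi i$ (see \cite{AyP} and \cite[Ch.~13]{HMS}). If no relation is created by this inversion, then the above functor is full.

V.~Voevodsky has proved in \cite{Voe} the corresponding fullness statement for his triangulated motives. J.~Ayoub and L.~Barbieri-Viale have described in \cite{ABV} the effective Nori motives of level at most one as Deligne $1$-motives. D.~Arapura has shown in \cite{Ar} that the morphisms of $\cM$ between cohomology groups of smooth projective varieties are the motivated correspondences of Y.~Andr\'e.

A second question goes back to Grothendieck's variational Hodge conjecture (\cite{Gr}), which asserts that an algebraic class stays algebraic in a smooth projective family. Andr\'e has proved in \cite{An} that it follows from the standard conjectures, and one may ask for the converse. By work of S.~Abdulali (\cite{Ab}) and Andr\'e (\cite{An}), the variational conjecture implies the Hodge conjecture for abelian varieties.

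We show that the two questions are complementary. Our main result (Theorem \ref{thm:main}) is that \emph{the standard conjectures hold over $\C$ if and only if the variational Hodge conjecture holds and $\cM^{\eff}\to\cM$ is full on the cohomology of smooth projective varieties}. This falls short of an unconditional answer to either question. It shows that, granting the variational conjecture, a positive answer to the first one would prove the standard conjectures, although algebraic cycles do not enter the definition of $\cM^{\eff}$.

The argument is an induction on the degree $n$ in the standard conjecture of Lefschetz type. Let $X$ be of dimension $n+1$ and let $Y$ be a very general hyperplane section. Then $H^n(Y)$ is the sum of $H^n(X)$ and of the vanishing cohomology. The projection onto $H^n(X)$ is always a morphism of $\cM$, and the problem is to prove that it is algebraic if it is a morphism of $\cM^{\eff}$.

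In a first step we deduce from the variational conjecture a form of the Hodge index theorem for cycles modulo numerical equivalence. This is our only use of that conjecture.

In a second step we split $H^n(W)$, for $W$ of arbitrary dimension, into the part reached by correspondences from varieties of dimension $n$ and its orthogonal complement. We prove that no correspondence carries this complement non-trivially to the vanishing cohomology of $Y$. Otherwise, letting $Y$ break into two components would produce a cycle contradicting the index theorem. That cycle comes from the part of weight $n-1$ of the degenerate fibre, where the induction hypothesis applies.

In a third step we suppose that the projection is not algebraic, and we construct an endomorphism of $H^n$ which commutes with all correspondences but not with the projection. It extends to the part of weight $n$ of Nori's representation. The projection therefore cannot be a morphism of $\cM^{\eff}$.

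Section 1 contains the material on algebraic classes, including the first step. Section 2.1 recalls Nori's categories. Section 2.2 carries out the second step, and section 2.3 the third step and the proof of the main theorem. Section 3 draws the consequences for formal periods and for the Hodge conjecture.

Our argument needs a hyperplane section with transcendental coefficients. It remains to be seen whether fullness over $\overline\Q$ alone has the same consequences.

\section{Algebraic classes}

For correspondences and the standard conjectures we refer to \cite{Kl}, and for Hodge theory to \cite{De} and \cite{PS}.

\subsection{Conventions and conjectures}

Varieties are defined over $\C$ unless otherwise stated, and they need not be connected. We write $H^i(X)$ for rational singular cohomology and omit Tate twists. For $X$ smooth projective, $A^p(X)\subset H^{2p}(X)$ is the span of the classes of algebraic cycles. We write $w\equiv 0$ when an algebraic class $w$ is numerically trivial.

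A linear map $H^i(X)\to H^j(X')$ is \emph{algebraic} if it is induced by an algebraic class on $X\times X'$. Composites of algebraic maps are algebraic, and so are their transposes for Poincar\'e duality. Correspondences preserve numerical triviality.

\begin{definition}
We consider the following statements.
\begin{itemize}
\item[$(B_n)$] For every connected smooth projective $X$ of dimension $d\geq n$ and every ample class $L$, the inverse of $L^{d-n}:H^n(X)\to H^{2d-n}(X)$ is algebraic.
\item[$(V)$] Let $\mathcal X\to T$ be smooth and projective, with $T$ a smooth connected variety. If a class in $H^{2p}(\mathcal X)$ is algebraic on one fibre, then it is algebraic on every fibre.
\item[$(I)$] Let $X$ be connected smooth projective of dimension $D$, let $L$ be ample, and let $w\in A^p(X)$ with $2p\leq D$. If $L^{D-2p+1}w\equiv0$ and $L^{D-2p}w^2=0$, then $w\equiv 0$.
\end{itemize}
\end{definition}

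The statements $(B_n)$, for all $n$, form the standard conjecture of Lefschetz type. In characteristic zero it implies the other standard conjectures (\cite{Kl}). The cases $(B_0)$ and $(B_1)$ are classical. For a given $X$ it is enough to check $(B_n)$ for one $L$, because the inverse of an algebraic automorphism of $H^n(X)$ is a polynomial in it.

The statement $(V)$ is the variational Hodge conjecture. The statement $(I)$ is a weak form of the Hodge index theorem modulo numerical equivalence. It is not given by the Hodge--Riemann relations, which require $L^{D-2p+1}w$ to vanish in cohomology.

\subsection{Consequences of the Lefschetz conjecture in low degrees}\label{sec:low}

Fix $n\geq 2$. Let $\cS_{n-1}$ be the pseudo-abelian hull of the category of the spaces $H^{n-1}(W)$ and algebraic maps, where $W$ is smooth projective of arbitrary dimension. Let $\cS_n$ be defined likewise from the spaces $H^n(Y)$, where $Y$ is now smooth projective \emph{of pure dimension $n$}. We call such a $Y$ an $n$-fold.

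For $W$ smooth projective, let $G(W)\subset H^n(W)$ be the sum of the images of all algebraic maps $H^n(Y)\to H^n(W)$, where $Y$ runs over the $n$-folds. Every algebraic map $H^n(W)\to H^n(W')$ sends $G(W)$ into $G(W')$.

The proof of the next lemma follows \cite{Kl} and \cite{Ja}.

\begin{lemma}\label{lem:low}
Assume $(B_i)$ for all $i<n$.
\begin{enumerate}[(i)]
\item The K\"unneth projectors $\pi^i$ of a smooth projective variety are algebraic classes for $i<n$. The component in $H^n(X)\otimes H^n(X')$ of an element of $A^n(X\times X')$ is algebraic.
\item The categories $\cS_{n-1}$ and $\cS_n$ are semisimple abelian.
\item Let $W$ be connected smooth projective of dimension $d>n$, with an ample class $L_W$. There are an $n$-fold $Y_W$ and algebraic maps
\[
H^n(W)\xrightarrow{\ b_W\ }H^n(Y_W)\xrightarrow{\ a_W\ }H^n(W)
\]
such that $a_Wb_W$ is a projector onto $G(W)$. Its kernel $N(W)$ satisfies
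\[
\int_W L_W^{d-n}\,x\,y=0\qquad (x\in N(W),\ y\in G(W)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In dimension $d$, for $i<n$ and $i\leq d$, let $\theta^i$ be a homogeneous algebraic correspondence inverting $L^{d-i}$ on $H^i$. Then
\[
\pi^i=\theta^i\Big(1-\sum_{j>2d-i}\pi^j\Big)L^{d-i}\Big(1-\sum_{j<i}\pi^j\Big),
\]
and $\pi^{2d-j}$ is the transpose of $\pi^j$. The first claim follows by induction. For the second, apply $1-\sum_{i<n}\pi^i$ to both factors.

(ii) Let $k\leq n$, and let $W$ be of pure dimension $d\geq k$ with an ample class $L$. Let $\tau$ be the involution of $H^k(W)$ equal to $(-1)^j$ on $L^jH^{k-2j}_{\rm prim}(W)$. The map
\[
\lambda=(L^{d-k+2})^{-1}L^{d-k+1}:H^k(W)\to H^{k-2}(W)
\]
is algebraic, and $\tau=1-L\lambda-L\tau\lambda$. So $\tau$ is algebraic, by induction on $k$. Up to a sign, the form $Q_W(x,y)=\int L^{d-k}x\,\tau(y)$ polarizes the Hodge structure $H^k(W)$.

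The adjoint of an algebraic map $a:H^k(Y)\to H^k(W)$ for these forms is
\[
a^\dagger=\pm\,\tau\,(L_Y^{\dim Y-k})^{-1}\;{}^{t}a\;L_W^{d-k}\,\tau .
\]
It is algebraic if $k<n$, and also if $k=n=\dim Y$. In these two cases the algebra of algebraic endomorphisms of $H^k(Y)$ is stable under $\dagger$. Its elements are morphisms of Hodge structures, so $\tr(aa^\dagger)>0$ for $a\neq0$. Hence it has no non-zero nilpotent ideal, and it is semisimple.

For arbitrary $W$, the space $H^{n-1}(W)$ is an algebraic retract of $H^{n-1}$ of an equidimensional variety of large dimension, obtained by multiplying the components by projective spaces. Thus all endomorphism algebras in the two categories are semisimple. We conclude by \cite[Lemma 2]{Ja}.

(iii) Taking a disjoint union, we find an $n$-fold $Y_W$ and an algebraic map $a=a_W$ with image $G(W)$. The operator $a^\dagger a$ is semisimple and has the same kernel as $a$. Let $c$ be a polynomial in $a^\dagger a$ which inverts it on its image, and put $b_W=ca^\dagger$. Then $a_Wb_W$ is the $Q_W$-orthogonal projector onto $G(W)$. The last formula holds because $\tau$ preserves $G(W)$.
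\end{proof}

When Lemma \ref{lem:low} applies, we fix such data for every connected $W$ of dimension $d>n$. If $d\leq n$ we take $Y_W=W\times\PP^{n-d}$, with $b_W$ the pullback and $a_W$ the restriction to $W\times\{\mathrm{pt}\}$, and we set $N(W)=0$. For disconnected $W$ we take direct sums.

\subsection{Very general hyperplane sections}\label{sec:general}

Let $X$ be connected smooth projective of dimension $D\geq3$, and let $L$ be very ample. We call $Y\in|L|$ \emph{very general} if it is generic over a fixed countable algebraically closed field of definition of $(X,L)$.

Suppose given such a $Y$, finitely many other polarized smooth projective varieties, and finitely many cycles on products of all these varieties. These data are defined over a finitely generated extension of the field of definition of $Y$. They are therefore the fibre at a point $t$ of smooth projective families and relative cycles over a smooth connected variety $T$. This variety comes with a smooth morphism to the set $|L|^{\rm sm}$ of smooth members of $|L|$, sending $t$ to $Y$. We call this \emph{spreading out} the data. The image of $\pi_1(T,t)$ has finite index in $\pi_1(|L|^{\rm sm},Y)$.

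The following lemma is an instance of a method of C.~Voisin (\cite{Voi}).

\begin{lemma}\label{lem:spread}
Let $\alpha\in H^{2p}(X\times X)$.
\begin{enumerate}[(i)]
\item Suppose that $\alpha|_{S\times Y}$ is algebraic for every smooth $Y\in|L|$ and every smooth complete intersection $S$ of two members of $|L|$. Then some $\theta\in A^p(X\times X)$ has the same restriction as $\alpha$ to all these $S\times Y$.
\item Suppose that $p\leq D-1$ and that $\alpha|_{Y\times Y}$ is algebraic for very general $Y$. Then $\alpha|_{Y\times Y}=\theta|_{Y\times Y}+c[\Delta_Y]$ with $\theta\in A^p(X\times X)$ and $c\in\Q$. The last term is absent if $p<D-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=H^0(X,L)$. The varieties $S\times Y$ form a smooth family over an open subset of $E^3$, and the varieties $Y\times Y$ form one over an open subset of $E$. Spread out a cycle representing $\alpha$ on a very general fibre, and restrict it to a subvariety of the new base which is generically finite and dominant over the old one. Push it forward, divide by the degree and take the closure. We obtain a $\Q$-cycle $Z$ on the total space whose class on a general fibre, hence on every fibre, is the restriction of $\alpha$.

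In case (i) the total space is open in a vector bundle over $X\times X$. So $Z$ is rationally equivalent to the pullback of a cycle $\theta$.

In case (ii) the same holds over the complement of the diagonal of $X\times X$, since $L$ separates points. Hence $Z$ differs from a pullback by a cycle supported on the relative diagonal, which is irreducible of codimension $D-1$.
\end{proof}

Suppose now that $D=n+1$, and let $i:Y\to X$ be a smooth member of $|L|$. By the Lefschetz theorems $i^*$ is injective on $H^n(X)$, and
\[
H^n(Y)=\Fix\oplus\Van,\qquad \Fix=i^*H^n(X),\qquad \Van=\ker i_*.
\]
We put
\[
r_{X,Y}=L^{-1}i_*:H^n(Y)\to H^n(X).
\]
Then $i^*r_{X,Y}$ is the projector onto $\Fix$ along $\Van$.

\begin{lemma}\label{lem:criterion}
Let $n\geq 2$ and assume $(B_i)$ for $i<n$. Suppose that every connected smooth projective $X$ of dimension $n+1$ has a very ample $L$ such that, for very general $Y\in|L|$, we have $\Van\neq0$ and the projector onto $\Fix$ is algebraic. Then $(B_n)$ holds.
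\end{lemma}

\begin{proof}
We use induction on $d=\dim X$, the case $d=n$ being trivial. Let $d>n$ and let $L$ be very ample, chosen as in the hypothesis if $d=n+1$. Let $\alpha\in H^n(X)\otimes H^n(X)$ be the class of $(L^{d-n})^{-1}$, and let $Y\in|L|$ be very general.

The class $\alpha|_{Y\times Y}$ acts as $i^*(L^{d-n})^{-1}i_*$. If $d=n+1$, this is the projector onto $\Fix$. If $d>n+1$, it is the inverse of $L^{d-1-n}$ on $H^n(Y)$. In both cases it is an algebraic map, so $\alpha|_{Y\times Y}$ is an algebraic class by Lemma \ref{lem:low}(i).

Write $\alpha|_{Y\times Y}=\theta|_{Y\times Y}+c[\Delta_Y]$ as in Lemma \ref{lem:spread}(ii). If $d=n+1$, the two restricted classes act by zero on $\Van$, so $c=0$. Since $i^*$ is injective on $H^n(X)$, it follows in both cases that $\alpha$ is the component of $\theta$ in $H^n(X)\otimes H^n(X)$. Hence $\alpha$ is algebraic.
\end{proof}

\subsection{The index theorem modulo numerical equivalence}

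\begin{lemma}\label{lem:index}
The statement $(V)$ implies $(I)$.
\end{lemma}

\begin{proof}
Let $X$ be connected of dimension $D\geq3$ with $L$ very ample. We first construct $\theta\in A^{D-1}(X\times X)$ such that
\begin{equation}\label{eq:theta}
L\theta=\mathrm{id}\quad\text{on } H^{D+2}(X).
\end{equation}

Choose any linear endomorphism $\Lambda$ of $H^*(X)$ of degree $-2$ with $L\Lambda L=L$, and view it as a class in $H^{2D-2}(X\times X)$. Let $i:Y\to X$ be a smooth member of $|L|$, and let $j:S\to Y$ be its smooth intersection with another member.

If $x$ is homogeneous, non-zero and $Lx=0$, then $x$ has degree at least $D$. In these degrees $i_*$ is injective, so $i^*x=0$. Therefore $i^*\Lambda L=i^*$, which means that $i^*\Lambda i_*$ is the identity on the image of $i^*$. This image contains $H^k(Y)$ for $k\neq D-1$, and it contains $j_*H^{D-3}(S)=L\,H^{D-3}(Y)$. So it contains the image of $j_*$. Consequently the class $\Lambda|_{S\times Y}$ acts as
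\[
i^*\Lambda\, i_*j_*=j_*,
\]
and it is the class of the graph of $j$.

The pairs $(S,Y)$ of Lemma \ref{lem:spread}(i) form a connected family, which includes pairs with $S\subset Y$. By $(V)$, the class $\Lambda$ is algebraic on every $S\times Y$. Let $\theta$ be given by Lemma \ref{lem:spread}(i). For $S\subset Y$ we get $i^*\theta\, i_*j_*=j_*$, and applying $i_*$ gives $L\theta\,(ij)_*=(ij)_*$. The image of $(ij)_*$ contains $L^2H^{D-2}(X)=H^{D+2}(X)$. This proves \eqref{eq:theta}.

We now prove $(I)$ when $D=2p$. Suppose that $Lw\equiv0$ and $w^2=0$. If $D\leq2$ then $Lw=0$, and we put $w'=0$. Otherwise we may take $L$ very ample, and we put $w'=\theta(Lw)$. In both cases $w'\equiv0$ and $L(w-w')=0$. So $w-w'$ is a primitive algebraic class with $(w-w')^2=w^2=0$. The Hodge--Riemann relations give $w=w'\equiv0$.

In general put $k=D-2p$, let $h$ be the hyperplane class of $\PP^k$, and consider the class of middle degree
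\[
\tilde w=\sum_{l=0}^k(-1)^lL^lw\otimes h^{k-l}
\]
on $X\times\PP^k$. We have
\[
(L+h)\tilde w=(-1)^kL^{k+1}w\otimes1\equiv0,\qquad
\tilde w^2=(-1)^k(k+1)L^kw^2\otimes h^k=0 .
\]
So $\tilde w\equiv0$. Its direct image on $X$ is $w$, whence $w\equiv0$.
\end{proof}

\subsection{Weights and degenerate fibres}\label{sec:weights}

We write $\gr_k$ for the graded piece of weight $k$ of a mixed Hodge structure. It is an exact functor. We shall use two known results.

\medskip
\noindent\emph{Weight complexes} (\cite{GS}, \cite[\S\S 2, 6]{Bo}). There is an exact functor from Voevodsky's geometric motives to the homotopy category of bounded complexes of Chow motives. It sends effective motives to complexes of effective Chow motives. We use cohomological conventions. If $K^\bullet$ is the complex attached to a pair of varieties $(Z,Z')$, then $\gr_kH^i(Z,Z')$ is the cohomology in degree $i-k$ of the complex $H^k(K^\bullet)$. This identification is compatible with Tate twists and with morphisms of motives. For $Z$ projective and $Z'$ empty, $K^\bullet$ is the complex of a hyperresolution $Z_\bullet\to Z$ by smooth projective varieties.

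\medskip
\noindent\emph{Specialization.} Let $q:\cY\to C$ be a surjective morphism from a connected smooth projective variety to a smooth curve. Let $Y_s$ be any fibre and $Y$ a nearby smooth fibre. Then the image of $H^n(Y_s)\to H^n(Y)$ is the space of invariants of the local monodromy, and its kernel is a sub-Hodge structure which is pure of weight $n$. Both facts follow from the decomposition theorem \cite[6.2.5, 6.2.9]{BBD}. Indeed, the kernel comes from the summands of $Rq_*\Q$ supported at $s$. It is thus the image of $H^n_{Y_s}(\cY)$, which has weights $\geq n$, while $H^n(Y_s)$ has weights $\leq n$.

\medskip
Consider now connected smooth projective varieties $\cW$, $\cY$, $\cV$ over a smooth projective curve $C$, with $C$-morphisms $\cV\to\cW$ and $g:\cV\to\cY$. Suppose that, over a dense open subset $U$ of $C$, the varieties $\cW$ and $\cY$ are smooth of relative dimensions $d$ and $n$, and that $\cV$ is their fibre product. Thus $\dim\cV=d+n+1$. Fix points $t\in U$ and $s\in C$. Let $W$, $Y$ be the fibres at $t$, and $W_s$, $Y_s$, $V_s$ those at $s$.

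Let $u\in H^{2d}(\cV)$. Pullback to $\cV$, cup product with $u$ and the Gysin map of $g$ define a morphism between the $n$-th direct image sheaves of $\cW$ and $\cY$ on $C$. We denote its stalks at $t$ and $s$ by
\[
u_t:H^n(W)\to H^n(Y),\qquad u_s:H^n(W_s)\to H^n(Y_s).
\]
The map $u_t$ is the action of the class $u|_{W\times Y}$. We put
\[
E_W=\gr_{n-1}H^n(W_s),\qquad E_Y=\gr_{n-1}H^n(Y_s).
\]

\begin{lemma}\label{lem:cycle}
Assume $(B_i)$ for $i<n$. The maps $u_s$ respect the weight filtrations, and so induce maps $\bar u:E_W\to E_Y$. The spaces $E_W$ and $E_Y$ underlie objects of $\cS_{n-1}$ with the following properties.
\begin{enumerate}[(i)]
\item If $u$ is algebraic, then $\bar u$ is a morphism of $\cS_{n-1}$.
\item For every morphism $\sigma:E_Y\to E_W$ of $\cS_{n-1}$ there is a class $w\in A^{n+1}(\cV)$ such that
\[
\int_{\cV}w\,u=\tr(\sigma\bar u)\qquad\text{for all } u\in H^{2d}(\cV).
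\]
\item This class satisfies $w^2=0$ in $H^*(\cV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g$ is a proper morphism between smooth varieties, there is a Gysin morphism $g_*\mathbf 1\to\mathbf 1(-d)[-2d]$ of motivic sheaves on $\cY$ (\cite{CD}). Restrict it to $Y_s$ by proper base change and push it forward to the point. Composing with the pullback along $V_s\to\cV\times W_s$, we get a morphism of cohomological motives
\[
h(\cV\times W_s)\longrightarrow h(V_s)\longrightarrow h(Y_s)(-d)[-2d].
\]
The Betti realization commutes with these operations (\cite{AyB}). So the realization of this morphism sends $u\otimes x$ to $u_s(x)$. In particular $u_s$ respects weights.

Let $W_\bullet\to W_s$ and $Y_\bullet\to Y_s$ be hyperresolutions. Then $\cV\times W_\bullet$ is a hyperresolution of $\cV\times W_s$. On weight complexes, our morphism is given by algebraic correspondences $\mu^j$ from $\cV\times W_j$ to $Y_j$. For each $u$, the maps $\mu^j(u\otimes-)$ form a morphism of complexes
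\[
H^{n-1}(W_\bullet)\longrightarrow H^{n-1}(Y_\bullet).
\]
The cohomology spaces in degree $1$ are $E_W$ and $E_Y$, and the induced map is $\bar u$. Both complexes lie in the semisimple category $\cS_{n-1}$, and so do their cohomology objects. If $u$ is algebraic, then so is $\mu^1(u\otimes-)$. This proves (i).

By semisimplicity we can choose in $\cS_{n-1}$ a lifting $\iota:E_W\to H^{n-1}(W_1)$ with values in the cocycles. We can also choose a map $\rho:H^{n-1}(Y_1)\to E_Y$ sending each cocycle to its class. By Lemma \ref{lem:low}(i), some algebraic correspondence $\tilde\sigma$ from $Y_1$ to $W_1$ acts as $\iota\sigma\rho$ in degree $n-1$ and as zero in the other degrees. Then
\[
\tr(\sigma\bar u)=\tr\big(\tilde\sigma\circ\mu^1(u\otimes-)\mid H^{n-1}(W_1)\big).
\]
By the Lefschetz trace formula the right-hand side equals $(-1)^{n-1}\int u\,\mu^1\,\tilde\sigma$, the integral being taken over $\cV\times W_1\times Y_1$. So (ii) holds with $w=(-1)^{n-1}\mathrm{pr}_{\cV*}(\mu^1\tilde\sigma)$.

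Suppose that $u|_{W\times Y}=0$. The morphism of sheaves defined by $u$ then vanishes on $U$, so $u_s$ takes values in the kernel of specialization. This kernel is pure of weight $n$, whence $\bar u=0$. Thus $w$ is orthogonal to the kernel of the restriction to $W\times Y$. By Poincar\'e duality, $w$ lies in the image of the Gysin map of this fibre. The fibre has trivial normal bundle, so $w^2=0$.
\end{proof}

\section{Effective Nori motives}

\subsection{Review of Nori's categories}

Let $k$ be a field with an embedding into $\C$. The vertices of Nori's diagram are the triples $(Z,Z',i)$, where $Z$ is a variety over $k$, $Z'$ a closed subvariety and $i$ an integer. Its edges correspond to morphisms of pairs and to the boundary maps of triples. Singular cohomology $H^i(Z,Z')$ is a representation of this diagram, and $\cM^{\eff}(k)$ is the universal $\Q$-linear abelian category attached to it. The category $\cM(k)$ is obtained by inverting the object $H^1(\mathbb G_m,\{1\})$ for the tensor product (\cite[Ch.~9]{HMS}). We omit $k$ when $k=\C$.

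A \emph{regular formula} is a finite system of $\Q$-linear equations between composites of edges applied to variables, some of which are existentially quantified. The subspace that it defines in a representation is a projection of the kernel of the system. We call a linear map between two cohomology groups of pairs \emph{definable} if its graph is defined by a regular formula.

\begin{theorem}\label{thm:review}
\begin{enumerate}[(i)]
\item {\rm (Barbieri-Viale, Caramello and Lafforgue \cite[\S 2.2]{BCL})} The morphisms of $\cM^{\eff}(k)$ between two cohomology groups of pairs are exactly the definable maps.
\item {\rm (Arapura \cite[Theorem 6.4.1]{Ar}, see also \cite[\S 10.2]{HMS})} For $X$ and $X'$ smooth projective, the morphisms $H^n(X)\to H^n(X')$ of $\cM(k)$ are exactly the maps induced by motivated correspondences.
\end{enumerate}
\end{theorem}

Motivated correspondences are generated by algebraic ones and by the inverses of the Lefschetz isomorphisms (\cite{An}). In particular $r_{X,Y}$ is always a morphism of $\cM(k)$.

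\begin{definition}
A \emph{natural endomorphism of $H^n$} is a family of linear maps $m_W:H^n(W)\to H^n(W)$, indexed by the smooth projective complex varieties, such that $m_{W'}f=fm_W$ for every algebraic map $f:H^n(W)\to H^n(W')$.
\end{definition}

\begin{lemma}\label{lem:definable}
Let $X$ and $X'$ be smooth projective, and let $f:H^n(X)\to H^n(X')$ be linear.
\begin{enumerate}[(i)]
\item If $f$ is algebraic, then it is definable.
\item If $f$ is definable, then it commutes with every natural endomorphism of $H^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may suppose $X'$ connected. By the moving lemma in the form \cite[Theorem 7.1]{FV}, $f$ is a linear combination of maps induced by integral subvarieties $\Gamma\subset X'\times X$ which are finite and surjective over $X'$. So we may assume that $f$ is induced by one such $\Gamma$. Let $\Gamma'$ be the normalization of $X'$ in a finite Galois extension containing $\C(\Gamma)$, with projections $q:\Gamma'\to X'$ and $p:\Gamma'\to X$. The map $q^*$ is injective, and the graph of $f$ is defined by the equation
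\[
[\C(\Gamma'):\C(\Gamma)]\;q^*x'=\sum_{\gamma\in\mathrm{Gal}(\Gamma'/X')}\gamma^*p^*x .
\]

(ii) All edges act by morphisms of mixed Hodge structures. So $(Z,Z',i)\mapsto\gr_nH^i(Z,Z')$ is another representation of Nori's diagram. As $\gr_n$ is exact and the graph of $f$ is pure of weight $n$, a regular formula defining this graph also defines it in the new representation.

A natural endomorphism $m$ commutes with algebraic projectors. It therefore acts naturally on $H^n$ of effective Chow motives. Through weight complexes it acts on all the spaces $\gr_nH^i(Z,Z')$. This action commutes with the edges, since these come from morphisms of effective geometric motives. An endomorphism of a representation preserves the solution set of every regular formula. Hence $m$ preserves the graph of $f$.
\end{proof}

\subsection{Correspondences to a very general hyperplane section}\label{sec:key}

Let $n\geq2$ and let $X$ be connected smooth projective of dimension $n+1$. Choose a very ample class $M$ such that a smooth intersection $A$ of two members of $|M|$ satisfies
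\[
H^{n-1}(A)\neq H^{n-1}(X).
\]
The $l$-th multiple of any ample class will do for large $l$. Indeed, the absolute value of the Euler characteristic of $A$ grows like $l^{n+1}$, while the Betti numbers outside the middle degree stay fixed. We put $L=2M$ and let $Y\in|L|$ be very general. This notation is kept until the end of section 2.

Choose $Y',Y''\in|M|$ smooth and such that $Y+Y'+Y''$ has normal crossings. Let $\ell\subset|L|$ be the pencil through $Y$ and $Y'+Y''$, and denote the second point by $0$. Near the fibre over $0$, the total space of the pencil is singular only along $B=Y\cap Y'\cap Y''$. There it has a local equation $x_1x_2=zx_3$, where $z$ is a coordinate on $\ell$. Let $\cY^\flat\to\ell$ be its blow-up along $Y'\times\{0\}$. This variety is smooth near its fibre $Y^\flat_0$. That fibre is the transversal union of the blow-up $\mathrm{Bl}_BY'$ and of $Y''$ along $A=Y'\cap Y''$.

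\begin{lemma}\label{lem:degeneration}
\begin{enumerate}[(i)]
\item The space $H^n(Y^\flat_0)$ contains a non-zero sub-Hodge structure of weight $n-1$, on which specialization is injective.
\item Every subgroup of finite index of $\pi_1(|L|^{\rm sm},Y)$ acts absolutely irreducibly and non-trivially on $\Van$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Mayer--Vietoris sequence, $H^n(Y_0^\flat)$ contains the cokernel of
\[
H^{n-1}(Y')\oplus H^{n-3}(B)\oplus H^{n-1}(Y'')\longrightarrow H^{n-1}(A).
\]
By the weak Lefschetz theorem the outer summands have image $H^{n-1}(X)$. The middle one equals $H^{n-3}(X)$ and has image $L\,H^{n-3}(X)$. So the cokernel is $H^{n-1}(A)/H^{n-1}(X)\neq0$. It does not meet the kernel of specialization, which has weight $n$.

(ii) The local monodromy of the semistable degeneration at $0$ is unipotent. It is non-trivial, since by (i) the limit mixed Hodge structure is not pure (\cite[Ch.~11]{PS}). So the monodromy group of $\Van$ contains a non-trivial unipotent element. By a theorem of Deligne \cite[\S 4.4]{DeW}, the monodromy group of the vanishing cohomology is either finite or Zariski dense in the symplectic or orthogonal group of the intersection form. Here it is infinite. The closure of a subgroup of finite index thus contains $\mathrm{Sp}(\Van)$ or $\mathrm{SO}(\Van)$. In the second case $\dim\Van\geq3$, because of the unipotent element. The claim follows.
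\end{proof}

The next theorem controls correspondences from varieties of arbitrary dimension, which are allowed to depend on $Y$. The use of an index theorem for cycles in the study of degenerate fibres goes back to S.~Bloch, H.~Gillet and C.~Soul\'e (\cite{BGS}).

\begin{theorem}\label{thm:key}
Assume $(I)$, and $(B_i)$ for $i<n$. Then for every smooth projective variety $W$ and every algebraic map $f:H^n(W)\to H^n(Y)$ we have
\[
f(N(W))\subset\Fix .
\]
\end{theorem}

\begin{proof}
We may suppose $W$ connected, of dimension $d=n+e$ with $e\geq1$. Let $\pi:H^n(Y)\to\Van$ be the projection along $\Fix$, and assume that $\pi f(N(W))\neq0$. We shall construct a class contradicting $(I)$.

\medskip
(1) \emph{The families.} Spread out $W$, $L_W$, $Y_W$ and cycles inducing $a_W$, $b_W$, $f$ over a base $T$, as in section \ref{sec:general}. The subspace $N(W)=\ker(a_Wb_W)$ is stable under $\pi_1(T,t)$, and $f$ is equivariant. Lemma \ref{lem:degeneration}(ii) gives
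\begin{equation}\label{eq:onto}
\pi f(N(W))=\Van .
\end{equation}

Since $T\to|L|$ is smooth, there is a smooth connected locally closed curve $U\subset T$ which passes through $t$ and maps dominantly to $\ell$. Let $C$ be its smooth compactification, and let $s\in C$ be a point over $0\in\ell$.

We compactify the families over $U$ as follows, shrinking $U$ around $t$ if necessary. Embed the family of the varieties $W$ into $\PP^N\times U$ by a multiple of its polarization, and let $\cW$ be a resolution of its closure in $\PP^N\times C$. Let $\cY$ be a resolution of the main component of $\cY^\flat\times_\ell C$. Let $\cV$ be a resolution of the closure in $\cW\times\cY$ of the fibre product over $U$. We are then in the situation of Lemma \ref{lem:cycle}.

All the modifications used can be obtained by blowing up centres lying over $C\setminus U$. Such a blow-up has a relatively ample line bundle which is trivial over $U$. So $\cV$ carries an ample class $\eta$ with
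\[
\eta|_{W\times Y}=\alpha L_W+\beta L,\qquad \alpha,\beta>0 .
\]
The closure of the relative cycle inducing $f$ gives a class $u\in A^d(\cV)$ with $u_t=f$.

The specialization map of $\cY^\flat$ factors through $H^n(Y_s)$. By Lemma \ref{lem:degeneration}(i) it follows that $E_Y\neq0$.

\medskip
(2) \emph{For $v\in A^n(\cV)$, the class $j=\eta^ev$ satisfies $\pi j_t(N(W))=0$.} Let $v_*$ denote the action of $v|_{W\times Y}$. For $x\in H^n(W)$ we have
\[
j_t(x)=\sum_{l=0}^e\binom el\alpha^{e-l}\beta^l\,L^l\,v_*(L_W^{e-l}x).
\]
The terms with $l>0$ lie in $L\,H^{n-2}(Y)$, which is contained in $\Fix$. For the remaining term and $y\in H^n(Y)$ we have
\[
\int_Yv_*(L_W^ex)\,y=\pm\int_WL_W^e\,x\;{}^tv_*(y).
\]
Now ${}^tv_*:H^n(Y)\to H^n(W)$ is algebraic and $Y$ is an $n$-fold, so ${}^tv_*(y)\in G(W)$. If $x\in N(W)$, the integral vanishes by Lemma \ref{lem:low}(iii). This proves the claim.

\medskip
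(3) \emph{For every such $j$ we have $\bar u\neq\bar\jmath$.} By \eqref{eq:onto} and (2), the image of the $\pi_1(U,t)$-equivariant map
\[
(\pi u_t,\pi j_t):H^n(W)\longrightarrow\Van\oplus\Van
\]
contains $\Van\oplus0$. The representation $H^n(W)$ is semisimple (\cite[4.2.6]{De}), so there is an equivariant section over $\Van\oplus0$.

Fix a path in $U$ from $t$ to a point near $s$. If $y\in\Van$ is invariant under the local monodromy at $s$, then $(y,0)$ is the image of an invariant element of $H^n(W)$. That element comes from $H^n(W_s)$.

Let $K$ be the kernel of the composite $H^n(Y_s)\to H^n(Y)\to\Van$. It is the sum of the kernel of specialization and of the image of $H^n(X)$. So it is a sub-Hodge structure, pure of weight $n$. Put $R=H^n(Y_s)/K$. Then $\gr_{n-1}R=E_Y$, and $R$ embeds into the local invariants of $\Van$. By the previous paragraph, the image of the morphism of mixed Hodge structures
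\[
(u_s,j_s):H^n(W_s)\longrightarrow R\oplus R
\]
contains $R\oplus0$. Since $\gr_{n-1}$ is exact, the image of $(\bar u,\bar\jmath)$ contains $E_Y\oplus0$. As $E_Y\neq0$, we get $\bar u\neq\bar\jmath$.

\medskip
(4) \emph{The contradiction.} The maps $\overline{\eta^ev}$, for $v\in A^n(\cV)$, form a linear subspace $J$ of $\Hom_{\cS_{n-1}}(E_W,E_Y)$. By (3) it does not contain $\bar u$. Since $\cS_{n-1}$ is semisimple, the trace pairs this space of morphisms perfectly with $\Hom_{\cS_{n-1}}(E_Y,E_W)$. So there is a morphism $\sigma$ with $\tr(\sigma J)=0$ and $\tr(\sigma\bar u)\neq0$.

Let $w\in A^{n+1}(\cV)$ be the class attached to $\sigma$ by Lemma \ref{lem:cycle}. Then $\int w\,\eta^ev=0$ for all $v\in A^n(\cV)$, and so
\[
\eta^ew\equiv0,\qquad \eta^{e-1}w^2=0,\qquad \int_{\cV}w\,u\neq0 .
\]
As $\dim\cV-2(n+1)=e-1$ and $u$ is algebraic, this contradicts $(I)$.
\end{proof}

\subsection{The main theorem}

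\begin{lemma}\label{lem:endomorphism}
Assume $(I)$, and $(B_i)$ for $i<n$. If the projector of $H^n(Y)$ onto $\Fix$ is not algebraic, then there is a natural endomorphism $m$ of $H^n$ such that
\[
0\neq m_Y(\Van)\subset\Fix .
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the semisimple algebra of algebraic endomorphisms of $H^n(Y)$. By spreading out, it commutes with a subgroup of finite index of the monodromy group. By Lemma \ref{lem:degeneration}(ii) it preserves $\Fix$ and $\Van$, and it acts on $\Van$ through a character $\chi:\mathcal A\to\Q$. Let $\varepsilon$ be the central idempotent with $\chi(\varepsilon)=1$ and $a\varepsilon=\chi(a)\varepsilon$ for all $a\in\mathcal A$. Its image
\[
P=\Van\oplus\varepsilon\,\Fix
\]
is a simple object of $\cS_n$ with endomorphism algebra $\Q$.

We have $\varepsilon\,\Fix\neq0$, since otherwise $1-\varepsilon$ would be the projector onto $\Fix$. Choose a non-zero linear map $\phi:P\to P$ which sends $\Van$ into $\varepsilon\,\Fix$ and vanishes on $\varepsilon\,\Fix$.

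We first define $m$ on $n$-folds $Z$. Since $\cS_n$ is semisimple, composition pairs $\Hom(P,H^n(Z))$ perfectly with $\Hom(H^n(Z),P)$. Choose dual bases $(\iota_l)$ and $(\rho_l)$ of these two spaces, and put
\[
m_Z=\sum_l\iota_l\,\phi\,\rho_l .
\]
If $g:H^n(Z)\to H^n(Z')$ is an algebraic map between $n$-folds, then $gm_Z$ and $m_{Z'}g$ are both equal to $\sum_{k,l}g_{kl}\,\iota'_k\phi\rho_l$, where $g_{kl}=\rho'_kg\iota_l\in\Q$. So $m$ is natural on $n$-folds. Moreover $m_Y=\phi\varepsilon$ has the required effect on $\Van$.

Let $W$ be arbitrary and let $g:H^n(W)\to H^n(Z)$ be an algebraic map to an $n$-fold. Each $\rho_lg$ is an algebraic map to $H^n(Y)$ with values in $P$. By Theorem \ref{thm:key} it sends $N(W)$ into $P\cap\Fix$, on which $\phi$ vanishes. Hence $m_Zg$ vanishes on $N(W)$, that is,
\begin{equation}\label{eq:kill}
m_Z\,g=m_Z\,g\,a_Wb_W .
\end{equation}

We now put $m_W=a_W\,m_{Y_W}\,b_W$ for every $W$. For $n$-folds this agrees with the previous definition. For an algebraic map $f:H^n(W)\to H^n(W')$ we obtain
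\begin{align*}
m_{W'}f&=a_{W'}\,m_{Y_{W'}}\,(b_{W'}fa_W)\,b_W\\
&=a_{W'}\,(b_{W'}fa_W)\,m_{Y_W}\,b_W\\
&=f\,a_W\,m_{Y_W}\,b_W=f\,m_W .
\end{align*}
The first equality is \eqref{eq:kill} for $g=b_{W'}f$. The second is naturality on $n$-folds. The third holds because $fa_W$ takes values in $G(W')$, on which $a_{W'}b_{W'}$ is the identity.
\end{proof}

\begin{theorem}\label{thm:main}
The following conditions on complex varieties are equivalent.
\begin{enumerate}[(i)]
\item The standard conjectures hold.
\item The variational Hodge conjecture $(V)$ holds and, for all smooth projective $X$, $X'$ and all $n$, the map
\[
\Hom_{\cM^{\eff}}(H^n(X),H^n(X'))\longrightarrow\Hom_{\cM}(H^n(X),H^n(X'))
\]
is bijective.
\item The statement $(I)$ holds and, for every smooth very ample divisor $Y$ in a connected smooth projective variety $X$ of dimension at least $3$, the map $r_{X,Y}$ is a morphism of $\cM^{\eff}$.
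\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Motivated classes are then algebraic. A class on the total space of a smooth projective family over a connected base which is motivated on one fibre is motivated on every fibre, by \cite[Th\'eor\`eme 0.5]{An}. This gives $(V)$. By Theorem \ref{thm:review}(ii), every morphism $H^n(X)\to H^n(X')$ of $\cM$ is algebraic. It is therefore a morphism of $\cM^{\eff}$, by Lemma \ref{lem:definable}(i) and Theorem \ref{thm:review}(i). So (i) implies (ii).

Condition (ii) implies (iii) by Lemma \ref{lem:index}, since $r_{X,Y}$ is a morphism of $\cM$.

Assume (iii). We prove $(B_n)$ by induction on $n$. Let $n\geq2$, suppose that $(B_i)$ holds for $i<n$, and let $X$ be connected of dimension $n+1$. Choose $L$ and $Y$ as in section \ref{sec:key}, so that $\Van\neq0$.

Suppose that the projector onto $\Fix$ is not algebraic. Let $m$ be given by Lemma \ref{lem:endomorphism}, and choose $y\in\Van$ with $m_Y(y)\neq0$. The map $r_{X,Y}$ is definable, so Lemma \ref{lem:definable}(ii) gives
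\[
r_{X,Y}(m_Y(y))=m_X(r_{X,Y}(y))=0 .
\]
This is impossible, because $m_Y(y)$ lies in $\Fix$ and $r_{X,Y}$ is injective on $\Fix$. So the projector is algebraic for every such $X$, and $(B_n)$ follows from Lemma \ref{lem:criterion}.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item The proof works degree by degree. Under $(I)$, fullness on the objects $H^i(X)$ for $i\leq n$ implies $(B_i)$ for $i\leq n$. For instance, the maps $r_{X,Y}$ for surfaces in threefolds govern $(B_2)$ in all dimensions.

\item If $(V)$ holds and $n$ is the least degree in which $(B_n)$ fails, the proof exhibits a morphism of $\cM$ between effective objects which is not in $\cM^{\eff}$. It is $r_{X,Y}$ for a suitable $X$ of dimension $n+1$ and a very general $Y$.
\end{enumerate}
\end{remarks}

\section{Application to periods and Hodge classes}

\subsection{Effective formal periods}

Let $k$ be a field with an embedding $\sigma:k\to\C$. The $k$-algebra $\cP^{\eff}(k,\sigma)$ of effective formal periods is spanned by symbols $(Z,Z',\omega,\gamma)$, where $\omega$ is a de Rham class of the pair $(Z,Z')$ and $\gamma$ is a rational homology class of the same degree. The relations are bilinearity and the compatibilities with pullbacks and boundary maps (\cite[\S 13.1]{HMS}). Integration defines a ring homomorphism $\cP^{\eff}(k,\sigma)\to\C$. Let $\varpi$ be the symbol $(\mathbb G_m,\{1\},dz/z,S^1)$, whose integral is $2\pi i$.

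The following observation is well known.

\begin{lemma}\label{lem:periods}
If $\varpi$ is not a zero divisor in $\cP^{\eff}(k,\sigma)$, then $\cM^{\eff}(k)\to\cM(k)$ is full.
\end{lemma}

\begin{proof}
By \cite[\S\S 8.1, 8.2, 9.3]{HMS}, the two categories consist of the finite-dimensional comodules over a bialgebra $\mathcal O$ and over its localization $\mathcal O[\xi^{-1}]$, where $\xi$ is the matrix coefficient of the Lefschetz object. The comparison of de Rham and singular cohomology identifies $\cP^{\eff}(k,\sigma)\otimes_k\C$ with $\mathcal O\otimes_\Q\C$, and $\varpi$ with $2\pi i\,\xi$. Under our hypothesis $\mathcal O$ is thus a subcoalgebra of $\mathcal O[\xi^{-1}]$. A linear map between $\mathcal O$-comodules is then a morphism for one coalgebra if and only if it is a morphism for the other.
\end{proof}

\begin{corollary}
If the variational Hodge conjecture holds and $\varpi$ is not a zero divisor in $\cP^{\eff}(\C,\mathrm{id})$, then the standard conjectures hold over $\C$.
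\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:periods} and Theorem \ref{thm:main}.
\end{proof}

Let $k_N$ be an algebraic closure of $\Q(t_1,\dots,t_N)$.

\begin{definition}
The \emph{period conjecture with parameters} is the statement that, for every $N\geq0$, there is an embedding $\sigma:k_N\to\C$ for which the integration map $\cP^{\eff}(k_N,\sigma)\to\C$ is injective.
\end{definition}

For $N=0$ this is the cohomological form of the Kontsevich--Zagier conjecture. For $N>0$ one cannot allow all embeddings, since $\sigma(t_1)$ could itself be a period.

\begin{corollary}
Assume the period conjecture with parameters. Then the variational Hodge conjecture is equivalent to the standard conjectures over $\C$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:index}, it suffices to show that every map $r_{X,Y}$ is definable. The pair $(X,Y)$ has a model over a subfield $k\subset\C$ isomorphic to some $k_N$. Let $\sigma:k\to\C$ be an embedding given by the conjecture. Then $\cP^{\eff}(k,\sigma)$ is an integral domain. By Lemma \ref{lem:periods} and Theorem \ref{thm:review}, the graph of $r_{X,Y}$ in singular cohomology along $\sigma$ is defined by a regular formula in varieties over $k$.

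This graph consists of the pairs $(y,x)$ such that $(y-i^*x)\cup i^*x'=0$ for all $x'$ of degree $n=\dim Y$. The same condition defines a subspace in de Rham cohomology over $k$. The comparison isomorphisms respect cup products and edges, and solution sets of regular formulas commute with extension of scalars. So our formula defines that subspace in de Rham cohomology. For the same reason it defines the graph of $r_{X,Y}$ in singular cohomology along the inclusion $k\subset\C$. Extending the varieties in the formula to $\C$ completes the proof.
\end{proof}

\subsection{A criterion for the Hodge conjecture}

By Theorem \ref{thm:review}(ii), fullness of the Hodge realization on the pure objects of $\cM$ says that Hodge classes are motivated. The Hodge conjecture then follows if one adds the standard conjectures. With effective motives, the variational conjecture is enough.

\begin{corollary}
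The Hodge conjecture is equivalent to the conjunction of the following two statements.
\begin{enumerate}[(i)]
\item The variational Hodge conjecture.
\item For all smooth projective $X$, $X'$ and all $n$, every morphism of Hodge structures $H^n(X)\to H^n(X')$ is definable.
\end{enumerate}
\end{corollary}

\begin{proof}
The Hodge conjecture implies the standard conjectures, hence (i). It implies (ii) by Lemma \ref{lem:definable}(i).

Conversely, assume (i) and (ii). Morphisms of $\cM$ are morphisms of Hodge structures, so condition (ii) of Theorem \ref{thm:main} is satisfied. The standard conjectures therefore hold. A Hodge class in $H^{2p}(X)$ is the image of the class of a point under a morphism of Hodge structures $H^{2p}(\PP^p)\to H^{2p}(X)$. This morphism is definable, hence motivated by Theorem \ref{thm:review}, hence algebraic.
\end{proof}

\end{document}
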